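\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\hL}{\hat{\mathcal{L}}}
\newcommand{\bQ}{\bar{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\renewcommand{\d}{\mathrm{d}}

\title{Diffusive-to-ballistic speed-up\\ of Hamiltonian dynamics on discrete spaces}
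\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete Hamiltonian dynamics of Barboni, Grazzi and Zanella equip a reversible Markov chain on a finite set with a continuous momentum. Scaling limits and simulations suggest that they replace the relaxation time of the chain by its square root. We prove that they do, non-asymptotically and with universal constants, for two large families of targets. The first consists of all distributions on the hypercube that are Laplace transforms of a $1$-strongly log-concave measure. It contains every Ising model whose interaction matrix has spectral width at most one, with an arbitrary external field. The second consists of the uniform distributions on the linear extensions of arbitrary partial orders. In both families the bound holds target by target, and no refreshment rate does better. For Ising models at distance $\delta$ from the spectral threshold, the worst-case relaxation time falls from $\delta^{-1}$ to $\delta^{-1/2}$ sweeps. At the threshold it falls from $n^{1/2}$ to $n^{1/4}$ sweeps, up to logarithms. These results follow from a dimension-free hypocoercivity theorem, whose main hypothesis is that a divergence equation on the state space can be solved approximately. We solve it by transferring Bochner's inequality from a log-concave latent variable that the algorithm never uses.
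\end{abstract}

\section{Introduction}

\subsection{Ballistic relaxation in continuous spaces}

Consider a log-concave probability measure on $\R^n$, and let $\lambda$ be the spectral gap of the overdamped Langevin diffusion that samples it. This diffusion relaxes in time $1/\lambda$. Now add a Gaussian momentum, follow Hamilton's equations, and randomize the momentum at rate $\sqrt\lambda$. The relaxation time drops to order $1/\sqrt\lambda$. This was proved by Cao, Lu and Wang \cite{CLW} for underdamped Langevin dynamics and by Lu and Wang \cite{LW} for randomized Hamiltonian Monte Carlo (HMC). Eberle and L\"orler \cite{EL1} showed that no second-order lift of the diffusion gains more than this square root.

Two features make this the reference result on non-reversible sampling. The constants do not depend on the dimension, and the statement holds for each log-concave target, with that target's own spectral gap.

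\subsection{The question in discrete spaces}

Barboni, Grazzi and Zanella \cite{BGZ} gave a general way to attach a momentum to a reversible generator $\bQ$ on a discrete space. It only requires a direction $\sigma_{x,y}\in\R^d$ for each transition, and the resulting \emph{discrete Hamiltonian dynamics} can be simulated exactly. They obtain continuous Hamiltonian dynamics as a scaling limit on fine lattices and for a toy target on the hypercube, and they observe large gains in simulations.

Their upper bound on the relaxation time uses only the symmetric part of the generator, so it cannot show any acceleration. They ask whether the sharp theory of the continuous case has a discrete counterpart \cite[Section~9.2]{BGZ}.

There are three obstacles. The dynamics are not a second-order lift, so the existing theory does not apply directly. The jumps are random and can destroy the persistence of the momentum. Finally, no lift crosses a bottleneck faster than the underlying chain \cite{CLP}, so some substitute for convexity is needed.

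\subsection{Overview of the paper}

Write $\hL_\gamma$ for the generator of the dynamics with refreshment rate $\gamma$. For two large families of targets we prove
\begin{equation}\label{eq:main}
\frac13\sqrt{\trel(\bQ)}\;\le\;\inf_{\gamma\ge0}\trel(\hL_\gamma)\;\le\;C\sqrt{\trel(\bQ)},
\end{equation}
where $C$ is a universal constant. The upper bound is achieved by $\gamma=\trel(\bQ)^{-1/2}$.

Section~\ref{sec:dynamics} recalls the dynamics. Section~\ref{sec:relaxation} treats a general finite state space. It proves the lower bound (Proposition~\ref{prop:lower}) and reduces the upper bound to a divergence equation that does not involve the momentum (Theorem~\ref{thm:criterion}).

Section~\ref{sec:hypercube} contains the main result, Theorem~\ref{thm:hypercube}. It establishes \eqref{eq:main}, with $\bQ$ the Glauber dynamics, for every target on $\{-1,1\}^n$ of the form
\[
\pi_x\propto\int e^{\theta\cdot x}\,\eta(\d\theta),\qquad \eta\ \text{$1$-strongly log-concave.}
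\]
Gaussian measures $\eta$ give all Ising models of spectral width at most $1$, and this threshold cannot be raised. Other choices of $\eta$ give interactions of all orders. The dynamics use one momentum per spin and need no knowledge of $\eta$ or of the slow directions.

Section~\ref{sec:permutations} establishes \eqref{eq:main} for adjacent transpositions on the rankings compatible with an arbitrary partial order (Theorem~\ref{thm:posets}). Table~\ref{tab:summary} lists some consequences.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Target} & \textbf{Reversible chain} & \textbf{Discrete HMC}\\ \hline
Any target in Theorem~\ref{thm:hypercube} or \ref{thm:posets} & $\lambda^{-1}$ & $\Theta(\lambda^{-1/2})$\\ \hline
Ising model of spectral width $1-\delta$ & $\sO(\delta^{-1})$ & $\sO(\delta^{-1/2})$\\ \hline
Ising model of spectral width $1$ & $\tilde\sO(n^{1/2})$ & $\tilde\sO(n^{1/4})$\\ \hline
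Linear extensions of an $n$-element poset & $\sO(n^2)$ & $\sO(n)$\\ \hline
\end{tabular}
\caption{Relaxation times. In stationarity, both processes make on average at most $n$ jumps per unit of time. The notation $\tilde\sO$ hides powers of $\log n$.}
\label{tab:summary}
\end{table}

\subsection{Comparison with previous results}

\subsubsection{Results based on lifting}

Diaconis, Holmes and Neal \cite{DHN} proved a quadratic speed-up for a persistent walk on a path; see \cite{HL} for other one-dimensional targets. Chen, Lov\'asz and Pak \cite{CLP} constructed nearly optimal lifts of arbitrary chains, but from flows on the whole state space, so these lifts are not local algorithms. For the Curie--Weiss model, Bierkens and Roberts \cite{BR} obtained a ballistic scaling limit for the magnetization of a lifted Metropolis chain.

More recently, Eberle and L\"orler \cite{EL2} and Dubail \cite{Dub} developed general tools for relaxation times beyond second-order lifts. These give quadratic speed-ups for persistent walks on tori. For persistent Metropolis chains with convex potentials, \cite{Dub} improves the dependence on the step size, but not on the dimension or the condition number. We know of no earlier dimension-free square-root speed-up of Glauber dynamics for a general class of spin systems.

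For linear extensions, Wang \cite{Wan} recently obtained an $\sO(n^2\log n)$ sampler from the random-to-random shuffle. Theorem~\ref{thm:posets} does not improve on that worst-case guarantee. It concerns a different process, whose relaxation time it determines for each poset.

\subsubsection{Results based on hypocoercivity}

The proof of Theorem~\ref{thm:criterion} uses a modified $L^2$ norm, following Dolbeault, Mouhot and Schmeiser \cite{DMS}. Fan, Li and Lu \cite{FLL} showed that this method can reach the sharp rate for Langevin dynamics. Solutions of divergence equations serve as test functions in \cite{CLW,DHHM}, and Bochner's inequality is the source of dimension-free constants in \cite{CLW,LW}. What is specific to our setting is that the dissipation of the jumps absorbs an error in the divergence equation. This is what lets us import a solution from a continuous space.

\subsubsection{Results based on latent variables}

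Bauerschmidt and Bodineau \cite{BB} observed that, under the spectral condition, an Ising model is a log-concave mixture of product measures. Eldan, Koehler and Zeitouni \cite{EKZ} bounded the spectral gap of Glauber dynamics under this condition, and Chen, Chen, Yin and Zhang \cite{CCYZ} treated the threshold itself. The order polytope \cite{Sta} has been used to study adjacent transpositions since Karzanov and Khachiyan \cite{KK}. We use both representations to obtain second-order estimates, and only in the proofs.

\section{Discrete Hamiltonian dynamics}\label{sec:dynamics}

\subsection{Defining the dynamics}

Let $\pi$ be a probability distribution with full support on a finite set $\sX$ with at least two points. Let $\bQ$ be an irreducible $\pi$-reversible generator. Each pair $x\ne y$ with $\bQ_{x,y}>0$ carries a direction $\sigma_{x,y}=-\sigma_{y,x}\in\R^d$, and sums over $y$ below run over these neighbours of $x$. Let $\rho$ be the standard Gaussian measure on $\R^d$ and $\hat\pi=\pi\otimes\rho$.

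For a function $F(x,p)$, write $\nabla_{xy}F=F(y,p)-F(x,p)$ and $\Pi F=\int F\,\d\rho$. The dynamics of \cite[Section~2]{BGZ} have generator
\begin{equation}\label{eq:generator}
\hL_\gamma F=\sum_y\bQ_{x,y}(\sigma_{x,y}\cdot p)_+\nabla_{xy}F+\mu_x\cdot\nabla_pF+\gamma(\Pi F-F),
\qquad \mu_x=\sum_y\bQ_{x,y}\sigma_{x,y}.
\end{equation}
Set $c_0=\int (p_1)_+\,\d\rho\approx0.399$. In stationarity, this process jumps $c_0$ times as often as the chain $\bQ$. Comparing relaxation times therefore amounts to comparing numbers of jumps.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\hat\pi)$, also for vector-valued functions. Functions on $\sX$ are identified with functions that do not depend on $p$. For scalar or vector-valued $\phi$ on $\sX$, let
\[
\sE(\phi)=\frac12\sum_x\sum_y\pi_x\bQ_{x,y}|\nabla_{xy}\phi|^2 .
\]
Let $\lambda$ be the spectral gap of $\bQ$, so that $\trel(\bQ)=1/\lambda$. For $f$ of mean zero, let
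\[
\|f\|_{-1}=\sup\{\langle f,\phi\rangle:\sE(\phi)\le1\}\le\lambda^{-1/2}\|f\| .
\]
As in \cite{BGZ,EL1}, $\trel(\hL_\gamma)$ is the first time $t$ at which $\|e^{t\hL_\gamma}F\|\le e^{-1}\|F\|$ for all $F$ of mean zero. The letter $C$ denotes universal constants.

\begin{asmp}\label{ass:units}
All directions satisfy $|\sigma_{x,y}|=1$. Moreover, $\lambda\le1$ and $\sum_y\bQ_{x,y}\sigma_{x,y}\sigma_{x,y}^\top\preceq I$ for every $x$.
\end{asmp}

The last two conditions only fix the unit of time. By Cauchy--Schwarz, Assumption~\ref{ass:units} gives, for all real numbers $\alpha_y$,
\begin{equation}\label{eq:frame}
\Big|\sum_y\bQ_{x,y}\alpha_y\sigma_{x,y}\Big|^2\le\sum_y\bQ_{x,y}\alpha_y^2 .
\end{equation}

\subsection{Symmetric and antisymmetric parts of the generator}

We have $\hL_\gamma=S+A+\gamma(\Pi-I)$, where
\[
SF=\frac12\sum_y\bQ_{x,y}|\sigma_{x,y}\cdot p|\,\nabla_{xy}F,
\qquad
AF=\frac12\sum_y\bQ_{x,y}(\sigma_{x,y}\cdot p)\,\nabla_{xy}F+\mu_x\cdot\nabla_pF .
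\]
We apply these operators to locally Lipschitz functions that, together with their gradients, grow at most polynomially. By reversibility, $S$ is symmetric and
\[
\sS(F):=-\langle F,SF\rangle=\frac14\,\E_{\hat\pi}\sum_y\bQ_{x,y}|\sigma_{x,y}\cdot p|\,(\nabla_{xy}F)^2\ge0 .
\]
In particular, $|\langle F,SG\rangle|\le\sS(F)^{1/2}\sS(G)^{1/2}$.

The operator $A$ is antisymmetric. Indeed, in $\langle F,AG\rangle+\langle AF,G\rangle$, the terms containing $F(x,p)G(y,p)+F(y,p)G(x,p)$ cancel on exchanging $x$ and $y$. What remains is $\E_{\hat\pi}[\mu_x\cdot\nabla_p(FG)-(\mu_x\cdot p)FG]$, which vanishes by Gaussian integration by parts.

For $\phi:\sX\to\R$ and $v:\sX\to\R^d$, define
\[
D\phi(x)=\frac12\sum_y\bQ_{x,y}\,\sigma_{x,y}\nabla_{xy}\phi,\qquad G_v(x,p)=v(x)\cdot p .
\]
The operator $D$ plays the role of a gradient. Note that $\Pi G_v=0$ and $\langle G_v,G_{v'}\rangle=\langle v,v'\rangle$.

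\begin{lm}\label{lm:basic}
Under Assumption~\ref{ass:units}, the following hold for all $\phi:\sX\to\R$ and $v:\sX\to\R^d$.
\begin{enumerate}
\item[(a)] $\Pi S\phi=c_0\bQ\phi$, $\ \sS(\phi)=c_0\sE(\phi)$ and $A\phi=G_{D\phi}$.
\item[(b)] $\|A\phi\|^2\le\frac12\sE(\phi)$ and $\|(I-\Pi)S\phi\|^2\le\frac12\sE(\phi)$.
\item[(c)] $\sS(G_v)\le\sE(v)$ and $\|(I-\Pi)AG_v\|^2\le\sE(v)$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (a) follows from the definitions and $\E_\rho|\sigma_{x,y}\cdot p|=2c_0$.

The first bound in (b) is \eqref{eq:frame} with $\alpha_y=\frac12\nabla_{xy}\phi$. For the second, the Gaussian Poincar\'e inequality gives $\|(I-\Pi)S\phi\|\le\|\nabla_pS\phi\|$. We then use \eqref{eq:frame} with $\alpha_y=\frac12\operatorname{sign}(\sigma_{x,y}\cdot p)\nabla_{xy}\phi$.

For (c), Cauchy--Schwarz gives $\E_\rho[|\sigma_{x,y}\cdot p|(b\cdot p)^2]\le\sqrt3\,|b|^2$ for all $b\in\R^d$. Hence $\sS(G_v)\le\frac{\sqrt3}2\sE(v)$. Next,
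\[
AG_v=p^\top M_xp+\mu_x\cdot v(x),\qquad M_x=\frac12\sum_y\bQ_{x,y}\,\sigma_{x,y}(\nabla_{xy}v)^\top .
\]
Applying \eqref{eq:frame} to each column of $M_x$ gives $\|M_x\|_{\mathrm{HS}}^2\le\frac14\sum_y\bQ_{x,y}|\nabla_{xy}v|^2$. We conclude with $\var_\rho(p^\top M_xp)\le2\|M_x\|_{\mathrm{HS}}^2$.
\end{proof}

\subsection{Invariance and a core}

Let $\mathcal C$ be the space of compactly supported Lipschitz functions on $\sX\times\R^d$, and first take $\gamma=0$. The momentum moves at bounded speed, so the process does not explode and its semigroup preserves compact supports.

The semigroup also preserves bounded Lipschitz functions. To see this, couple two copies started from $(x,p)$ and $(x,p')$. Their momenta differ by $p-p'$ until their jumps first disagree, which happens at a rate of order $|p-p'|$.

Thus $\mathcal C$ is invariant under the semigroup, and $\E_{\hat\pi}\hL_0F=0$ on $\mathcal C$ because $S1=A1=0$. It follows that $\hat\pi$ is invariant and that $\mathcal C$ is a core for the generator in $L^2(\hat\pi)$. Refreshment is a bounded perturbation and changes neither fact. Cutting off in $p$ shows that functions on $\sX$ belong to the domain.

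\section{Relaxation time: general state spaces}\label{sec:relaxation}

\subsection{Lower bound}

The lower bound in \cite[Proposition~4.5]{BGZ} deteriorates with $d$ and with the total jump rate. The same test-function argument, combined with Lemma~\ref{lm:basic}, removes both dependencies.

\begin{prop}\label{prop:lower}
Under Assumption~\ref{ass:units}, $\trel(\hL_\gamma)\ge\frac13\lambda^{-1/2}$ for every $\gamma\ge0$.
\end{prop}

\begin{proof}
Take $f$ with $\bQ f=-\lambda f$ and $\|f\|=1$. Then $\hL_\gamma f=-c_0\lambda f+(I-\Pi)Sf+Af$. The three terms are orthogonal: as functions of $p$ they are constant, even with mean zero, and odd. Lemma~\ref{lm:basic} gives $\|\hL_\gamma f\|^2\le c_0^2\lambda^2+\lambda\le2\lambda$. Hence $\|e^{t\hL_\gamma}f\|\ge1-t\sqrt{2\lambda}$, which exceeds $e^{-1}$ for $t\le\frac13\lambda^{-1/2}$.
\end{proof}

\subsection{Upper bound}

Our substitute for convexity is the following property of $(\pi,\bQ,\sigma)$.

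\begin{asmp}\label{ass:div}
There are a constant $K\ge1$ and a linear map $B$, from mean-zero functions on $\sX$ to vector fields $\sX\to\R^d$, such that for all $f$ of mean zero and all $\phi$,
\begin{align}
\|Bf\|^2&\le K\|f\|_{-1}^2,\tag{D1}\label{D1}\\
\sE(Bf)&\le K\|f\|^2,\tag{D2}\label{D2}\\
\big|\langle f,\phi\rangle-\langle Bf,D\phi\rangle\big|&\le\sqrt K\,\|f\|\,\sE(\phi)^{1/2}.\tag{D3}\label{D3}
\end{align}
\end{asmp}

Condition \eqref{D3} says that $v=Bf$ solves the divergence equation $D^*v=f$ up to an error controlled in $\|\cdot\|_{-1}$. In a continuous space one would take $v=\nabla\Psi$, where $\Psi$ solves the Poisson equation. There would be no error, \eqref{D1} would be an identity, and \eqref{D2} would be Bochner's inequality for a log-concave measure.

\begin{theo}\label{thm:criterion}
Suppose Assumptions~\ref{ass:units} and~\ref{ass:div} hold, and let $0<\gamma\le1$. Then, for all $F\in L^2(\hat\pi)$ of mean zero and all $t\ge0$,
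\begin{equation}\label{eq:decay}
\|e^{t\hL_\gamma}F\|\le2\exp\Big(-\frac{\gamma\lambda\,t}{100K(\lambda+\gamma^2)}\Big)\|F\| .
\end{equation}
In particular, $\trel(\hL_{\sqrt\lambda})\le340K\lambda^{-1/2}$.
\end{theo}

\begin{proof}
Define the bounded quadratic form $\mathcal K(F)=\langle F,G_{B\Pi F}\rangle$ on functions of mean zero. Fix such a function $F\in\mathcal C+\R$ and write
\[
f=\Pi F,\qquad F_\perp=F-f,\qquad \dot f=\Pi\hL_\gamma F,\qquad R=\sS(F)^{1/2}+\|F_\perp\| .
\]
A dot over a quadratic form denotes its derivative at $F$ in the direction $\hL_\gamma F$.

\emph{Step 1: two bounds on the marginal.} By Lemma~\ref{lm:basic}(a,b),
\[
c_0\sE(f)=-\langle F,Sf\rangle+\langle F_\perp,(I-\Pi)Sf\rangle\le R\,\sE(f)^{1/2}.
\]
Similarly, for any $\phi:\sX\to\R$, since $\Pi A\phi=0$,
\[
\langle\dot f,\phi\rangle=\langle F,S\phi\rangle-\langle F_\perp,A\phi\rangle\le R\,\sE(\phi)^{1/2}.
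\]
The function $\dot f$ has mean zero, and $1/c_0<3$. Therefore
\begin{equation}\label{eq:marginal}
\sE(f)^{1/2}\le3R,\qquad\|\dot f\|_{-1}\le R .
\end{equation}

\emph{Step 2: derivative of the corrector.} Let $v=Bf$. By antisymmetry of $A$ and Lemma~\ref{lm:basic}(a),
\begin{align*}
\dot{\mathcal K}&=\langle\hL_\gamma F,G_v\rangle+\langle F,G_{B\dot f}\rangle\\
&=\langle Df,v\rangle+\big(\langle F,SG_v\rangle-\langle F_\perp,AG_v\rangle\big)-\gamma\langle F_\perp,G_v\rangle+\langle F_\perp,G_{B\dot f}\rangle .
\end{align*}
We bound the four terms in turn.
\begin{itemize}
\item By \eqref{D3} with $\phi=f$ and \eqref{eq:marginal}, the first is at least $\|f\|^2-3\sqrt K\,R\|f\|$.
\item By Lemma~\ref{lm:basic}(c) and \eqref{D2}, the second has absolute value at most $\sqrt K\,R\|f\|$.
\item By \eqref{D1}, the third has absolute value at most $\gamma\sqrt{K/\lambda}\,R\|f\|$.
\item By \eqref{D1} applied to $\dot f$ and \eqref{eq:marginal}, the fourth has absolute value at most $\sqrt K\,R^2$.
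\end{itemize}
Use Young's inequality, the bound $(4+s)^2\le17(1+s^2)$ with $s=\gamma/\sqrt\lambda$, and $R^2\le2(\sS(F)+\|F_\perp\|^2)$. This gives
\begin{equation}\label{eq:corrector}
\dot{\mathcal K}\ge\frac12\|f\|^2-19K\Big(1+\frac{\gamma^2}\lambda\Big)\big(\sS(F)+\|F_\perp\|^2\big).
\end{equation}

\emph{Step 3: the modified norm.} Set
\[
\eps=\frac{\gamma\lambda}{40K(\lambda+\gamma^2)},\qquad\mathcal H(F)=\frac12\|F\|^2-\eps\,\mathcal K(F).
\]
We have $\langle F,\hL_\gamma F\rangle=-\sS(F)-\gamma\|F_\perp\|^2$. Since $\eps\le\gamma\le1$, \eqref{eq:corrector} yields
\[
\dot{\mathcal H}\le-\frac\gamma2\|F_\perp\|^2-\frac\eps2\|f\|^2\le-\frac\eps2\|F\|^2 .
\]
The inequality between the two outer terms is continuous in the graph norm of $\hL_\gamma$. It therefore extends from the core to all mean-zero functions in the domain.

Finally, $\eps\le\sqrt\lambda/(80K)$ and $|\mathcal K(F)|\le\sqrt{K/\lambda}\,\|F_\perp\|\|f\|$, so
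\[
\frac{79}{160}\|F\|^2\le\mathcal H(F)\le\frac{81}{160}\|F\|^2 .
\]
Gronwall's lemma gives $\|e^{t\hL_\gamma}F\|^2\le\frac{81}{79}e^{-80\eps t/81}\|F\|^2$, first on the domain and then by density. This implies \eqref{eq:decay}. The last claim follows from $200(1+\log2)\le340$.
\end{proof}

\begin{rmk}\label{rmk:uses}
Only a lower bound on the gap is needed to tune the algorithm, since any $\gamma\le\sqrt\lambda$ gives relaxation time at most $CK/\gamma$.

For $\gamma=\sqrt\lambda$, integrating \eqref{eq:decay} bounds the asymptotic variance of every observable by $CK\lambda^{-1/2}$ times its variance. Under $\bQ$, the corresponding factor for the slowest observable is $2/\lambda$. Moreover, the adjoint semigroup has the same norm. So if the initial law has density $F_0$ with respect to $\hat\pi$, the total variation distance to $\hat\pi$ at time $t$ is at most $e^{-\sqrt\lambda\,t/(200K)}\|F_0-1\|$.
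\end{rmk}

\section{Ballistic relaxation: the hypercube case}\label{sec:hypercube}

\subsection{Hypercube setting}

Let $\sX=\{-1,1\}^n$. A probability measure $\eta$ on $\R^n$ is \emph{$1$-strongly log-concave} if $e^{|\theta|^2/2}\eta(\d\theta)$ is a log-concave measure, possibly supported on an affine subspace. We consider the targets
\begin{equation}\label{eq:target}
\pi_x\propto\int e^{\theta\cdot x}\,\eta(\d\theta),\qquad\eta\ \text{$1$-strongly log-concave}.
\end{equation}

\begin{example}[Ising models]\label{ex:ising}
Let $\pi_x\propto\exp(\frac12x^\top Jx+h\cdot x)$, with $J$ symmetric and $h\in\R^n$ arbitrary. The \emph{spectral width} of $J$ is the difference between its largest and smallest eigenvalues. Adding a multiple of the identity to $J$ does not change $\pi$. If the width is at most $1$, we may therefore assume $0\preceq J\preceq I$. Then \eqref{eq:target} holds with $\eta=\mathcal N(h,J)$. The couplings may have either sign, and no assumption is made on the interaction graph.
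\end{example}

\begin{example}[Higher-order interactions]
Let $\eta$ be the law of $h+Mz$, where $\|M\|_{\mathrm{op}}\le1$ and $z$ is a standard Gaussian vector conditioned to lie in a convex set. This gives a Boltzmann machine with continuous hidden units. For the positive orthant,
\[
\pi_x\propto e^{h\cdot x+|M^\top x|^2/2}\prod_k\Phi\big((M^\top x)_k\big),
\]
where $\Phi$ is the normal distribution function.
\end{example}

Let $x^i$ be $x$ with spin $i$ flipped, and let $m_i=\E_\pi[x_i\mid x_{-i}]$. We take $d=n$, the heat-bath rates and the coordinate directions:
\begin{equation}\label{eq:glauber}
\bQ_{x,x^i}=\frac{\pi_{x^i}}{\pi_x+\pi_{x^i}}=\frac{1-x_im_i}2,\qquad\sigma_{x,x^i}=-x_ie_i .
\end{equation}
Up to the unit of time, this is the sampler of \cite[Section~3]{BGZ} with $n$-dimensional momentum and balancing function $2t/(1+t)$. Between refreshments, spin $i$ flips at rate $\frac12(1-x_im_i)(-x_ip_i)_+$, and its momentum has velocity $\frac12(m_i-x_i)$.

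For $\phi:\sX\to\R$, let $\partial_i\phi=\frac12x_i(\phi(x)-\phi(x^i))$, which depends only on $x_{-i}$. Then
\begin{equation}\label{eq:cubeforms}
\sE(\phi)=\sum_i\E\var(\phi\mid x_{-i})=\sum_i\E\big[(1-m_i^2)(\partial_i\phi)^2\big],
\qquad(D\phi)_i=\frac{1-x_im_i}2\,\partial_i\phi .
\end{equation}
Assumption~\ref{ass:units} holds, because the rates are at most $1$ and the function $x\mapsto x_1$ shows that $\lambda\le1$.

\subsection{The latent variable}

In this subsection we assume that $\eta$ has a smooth density $e^{-W}$, with $\nabla^2W$ bounded and $\nabla^2W\succeq I$. We work under the joint law of $(x,\theta)$ with density proportional to $e^{\theta\cdot x-W(\theta)}$. It has the following properties.
\begin{itemize}
\item The law of $x$ is $\pi$. Given $\theta$, the spins are independent with means $t_i=\tanh\theta_i$.
\item The law of $\theta$ is $\nu\propto e^{-U}$, where $U=W-\sum_i\log\cosh\theta_i$. Hence
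\begin{equation}\label{eq:curvature}
\nabla^2U\succeq\operatorname{diag}(t_1^2,\dots,t_n^2).
\end{equation}
\item The law of $\theta$ given $x$ is $1$-strongly log-concave. We write $\E_x$, $\var_x$ and $\cov_x$ for its moments. The Brascamp--Lieb inequality \cite{BL} gives $\var_x(g)\le\E_x|\nabla g|^2$.
\end{itemize}
We pass between the two spaces through $\phi^\sharp(\theta)=\E[\phi(x)\mid\theta]$ and $g^\flat(x)=\E_x[g]$.

\begin{lm}\label{lm:flat}
For every $g\in H^1(\nu)$, we have $\sE(g^\flat)\le2e^4\,\E|\nabla g|^2$.
\end{lm}

\begin{proof}
Fix $x$. The law of $\theta$ given $x^i$ has density $r_i=e^{-2x_i\theta_i}/\E_x[e^{-2x_i\theta_i}]$ with respect to the law of $\theta$ given $x$. Therefore $g^\flat(x^i)-g^\flat(x)=\cov_x(g,r_i)$.

Let $\Lambda(u)=\log\int e^{\theta\cdot u}\eta(\d\theta)$. Its Hessian is the covariance matrix of a tilt of $\eta$, so $\nabla^2\Lambda\preceq I$ by Brascamp--Lieb. It follows that
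\[
\log\E_x[r_i^2]=\Lambda(x-4x_ie_i)-2\Lambda(x-2x_ie_i)+\Lambda(x)\le4 .
\]
Each $r_i$ depends only on $\theta_i$, and its derivative is $\pm2r_i$. So for every $\alpha\in\R^n$,
\[
\var_x\Big(\sum_i\alpha_ir_i\Big)\le4\sum_i\alpha_i^2\,\E_x[r_i^2]\le4e^4|\alpha|^2 .
\]
By Cauchy--Schwarz and optimization over $\alpha$,
\[
\sum_i\cov_x(g,r_i)^2\le4e^4\var_x(g)\le4e^4\,\E_x|\nabla g|^2 .
\]
Average over $x$ and use $\bQ_{x,x^i}\le1$.
\end{proof}

\subsection{Square-root speed-up on the hypercube}

\begin{theo}\label{thm:hypercube}
Let $n\ge1$, let $\pi$ be any target of the form \eqref{eq:target}, and let $\bQ$ and $\sigma$ be as in \eqref{eq:glauber}. Then Assumption~\ref{ass:div} holds with $K=8e^4$. Consequently, for a universal constant $C$,
\[
\frac13\sqrt{\trel(\bQ)}\le\inf_{\gamma\ge0}\trel(\hL_\gamma)\le\trel(\hL_{\sqrt\lambda})\le C\sqrt{\trel(\bQ)} .
\]
\end{theo}

\begin{proof}
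By Proposition~\ref{prop:lower} and Theorem~\ref{thm:criterion}, it suffices to prove the first claim. We start with the smooth case of the previous subsection.

\emph{Step 1: construction of $B$.} Let $f$ have mean zero, and let $L=\Delta-\nabla U\cdot\nabla$. Every log-concave probability measure has a positive spectral gap \cite{Bob}. So the equation $-L\Psi=f^\sharp$ has a unique solution of mean zero in the domain of $L$. Put $w=\nabla\Psi$ and
\[
Bf=2w^\flat .
\]
The integrated Bochner identity reads
\[
\E(L\Psi)^2=\E\|\nabla^2\Psi\|_{\mathrm{HS}}^2+\E[\nabla\Psi\cdot\nabla^2U\,\nabla\Psi].
\]
It holds on $C_c^\infty(\R^n)$ and extends to the domain of $L$, for which $C_c^\infty(\R^n)$ is a core \cite[Chapter~3]{BGL}. With \eqref{eq:curvature} and Jensen's inequality, it gives
\begin{equation}\label{eq:bochner}
\E\|\nabla w\|_{\mathrm{HS}}^2+\sum_i\E[t_i^2w_i^2]\le\E(f^\sharp)^2\le\|f\|^2 .
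\end{equation}

\emph{Step 2: conditions \eqref{D1} and \eqref{D2}.} By Lemma~\ref{lm:flat},
\[
\E|w|^2=\E[f^\sharp\Psi]=\langle f,\Psi^\flat\rangle\le\|f\|_{-1}\big(2e^4\,\E|w|^2\big)^{1/2}.
\]
Hence $\|Bf\|^2\le4\E|w|^2\le8e^4\|f\|_{-1}^2$. Applying Lemma~\ref{lm:flat} to each component of $w$ and using \eqref{eq:bochner}, we get $\sE(Bf)\le8e^4\|f\|^2$.

\emph{Step 3: condition \eqref{D3}.} Conditioning on $\theta$ gives
\[
\langle f,\phi\rangle=\E\cov(f,\phi\mid\theta)+\E[f^\sharp\phi^\sharp].
\]
The spins are independent given $\theta$, so the Efron--Stein inequality applies:
\[
\E\var(\phi\mid\theta)\le\sum_i\E\var(\phi\mid\theta,x_{-i})\le\sum_i\E\var(\phi\mid x_{-i})=\sE(\phi).
\]
Thus $|\E\cov(f,\phi\mid\theta)|\le\|f\|\,\sE(\phi)^{1/2}$.

Next, the derivative of $\phi^\sharp$ in $\theta_i$ is $(1-t_i^2)\E[\partial_i\phi\mid\theta]$. The Poisson equation therefore gives
\[
\E[f^\sharp\phi^\sharp]=\E[w\cdot\nabla\phi^\sharp]=\sum_i\E\big[(1-t_i^2)\,w_i\,\partial_i\phi\big].
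\]
On the other hand, $m_i$ and $\partial_i\phi$ depend only on $x_{-i}$, and $\E[x_i\mid\theta,x_{-i}]=t_i$. By \eqref{eq:cubeforms},
\[
\langle Bf,D\phi\rangle=\sum_i\E\big[(1-x_im_i)\,w_i\,\partial_i\phi\big]=\sum_i\E\big[(1-t_im_i)\,w_i\,\partial_i\phi\big].
\]
Subtracting, we obtain the identity on which the proof rests:
\begin{equation}\label{eq:identity}
\E[f^\sharp\phi^\sharp]-\langle Bf,D\phi\rangle=\sum_i\E\big[t_iw_i\,(m_i-t_i)\,\partial_i\phi\big].
\end{equation}
The factor $t_iw_i$ is exactly what the curvature term in \eqref{eq:bochner} controls. For the other factor, Jensen's inequality gives
\[
\E[(t_i-m_i)^2\mid x_{-i}]\le\E[(x_i-m_i)^2\mid x_{-i}]=1-m_i^2 .
\]
By Cauchy--Schwarz, \eqref{eq:bochner} and \eqref{eq:cubeforms}, the right-hand side of \eqref{eq:identity} has absolute value at most $\|f\|\,\sE(\phi)^{1/2}$. Altogether,
\[
|\langle f,\phi\rangle-\langle Bf,D\phi\rangle|\le2\|f\|\,\sE(\phi)^{1/2}.
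\]

\emph{Step 4: general $\eta$.} Let $\theta\sim\eta$ and let $N$ be an independent standard Gaussian vector. For $s\in(0,1)$, put $\zeta=\sqrt{1-s}\,\theta$. The variable $\zeta+\sqrt s\,N$ has a smooth density $e^{-W_s}$, with
\[
\nabla^2W_s(u)=s^{-1}I-s^{-2}\cov(\zeta\mid\zeta+\sqrt s\,N=u).
\]
By Brascamp--Lieb, this conditional covariance is at most $s(1-s)I$. Hence $I\preceq\nabla^2W_s\preceq s^{-1}I$, and the previous steps give a map $B_s$ for the corresponding target $\pi^s$. Extend $B_s$ by zero on constants.

As $s\to0$ we have $\pi^s\to\pi$, and $\pi$ has full support. So the rates, the gap and all the forms in Assumption~\ref{ass:div} converge. By \eqref{D1}, the maps $B_s$ stay bounded in a finite-dimensional space. Any limit point satisfies \eqref{D1}--\eqref{D3} with the same $K$.
\end{proof}

\subsection{Consequences for Ising models}

\begin{crl}\label{crl:ising}
Let $\pi$ be an Ising model with $0\preceq J\preceq I$ and arbitrary field $h$, and let $\gamma=\sqrt\lambda$.
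\begin{enumerate}
\item[(a)] If $J\preceq(1-\delta)I$ with $\delta>0$, then $\trel(\hL_\gamma)\le C\delta^{-1/2}$.
\item[(b)] In all cases, $\trel(\hL_\gamma)=\tilde\sO(n^{1/4})$.
\item[(c)] Suppose $h=0$, and start from independent uniform spins and $p\sim\rho$. For $\eps\in(0,1)$, the process is within total variation distance $\eps$ of $\hat\pi$ after time
\[
C\lambda^{-1/2}\big(\tr(J)\log(en)+\log(1/\eps)\big).
\]
\end{enumerate}
\end{crl}

\begin{proof}
By \cite{EKZ}, we have $\lambda\ge1-\|J\|_{\mathrm{op}}$ for any $h$. By \cite{CCYZ}, Glauber dynamics mix in $\tilde\sO(n^{3/2})$ single-site updates when $0\preceq J\preceq I$, so $1/\lambda=\tilde\sO(n^{1/2})$. Parts (a) and (b) now follow from Theorem~\ref{thm:hypercube}.

For (c), let $Z(s)=2^{-n}\sum_xe^{s\,x^\top Jx/2}$. Since $J\succeq0$, the initial density satisfies $F_0\le Z(1)$, and so $\|F_0-1\|^2\le Z(1)$. The zero-field model with interaction $sJ$ is centred. Its covariance matrix is at most $\min\{n,(1-s)^{-1}\}I$, by the gap bound of \cite{EKZ} applied to linear functions. Therefore
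\[
\log Z(1)\le\frac{\tr J}2\int_0^1\min\{n,(1-s)^{-1}\}\,\d s=\frac{\tr J}2\log(en).
\]
We conclude with Remark~\ref{rmk:uses}.
\end{proof}

\begin{rmk}[Sharpness]
Consider the Curie--Weiss model $J=\frac\beta n\mathbf 1\mathbf 1^\top$, $h=0$. For $\beta\le1$, the gap $\lambda$ has order $\max\{1-\beta,n^{-1/2}\}$ \cite{DLP}. By Proposition~\ref{prop:lower}, parts (a) and (b) are then sharp, the latter up to logarithms.

For fixed $\beta>1$, the gap is exponentially small. Up to factors polynomial in $n$, it equals the stationary flow out of the set of positive magnetization \cite{DLP}. The dynamics \eqref{eq:generator} only multiply this flow by $c_0$, so \eqref{eq:main} fails. The threshold $1$ on the spectral width therefore cannot be raised.
\end{rmk}

\begin{rmk}[Cost]
For an Ising model, flipping a spin changes the rates and drifts only at that site and its neighbours. With stored local fields and a priority queue, one jump of the exact scheme \cite[Section~7.1]{BGZ} costs as much as one Glauber flip, up to a factor $\log n$.
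\end{rmk}

\section{Ballistic relaxation: the permutation case}\label{sec:permutations}

\subsection{Rankings under order constraints}

Let $\prec$ be a partial order on $[n]$ that is not total. Let $\sX$ be its set of linear extensions, that is, the permutations $x$ such that $x(i)\prec x(j)$ implies $i<j$. Let $\pi$ be uniform on $\sX$. Without constraints, $\sX$ is the whole symmetric group.

Let $I(x)$ be the set of $i\in[n-1]$ such that $x(i)$ and $x(i+1)$ are incomparable. For $i\in I(x)$, let $x^i$ be obtained by swapping these two items. We take $d=n$ and
\begin{equation}\label{eq:kk}
\bQ_{x,x^i}=\frac12,\qquad\sigma_{x,x^i}=\frac{e_{x(i)}-e_{x(i+1)}}{\sqrt2},\qquad i\in I(x).
\end{equation}
The generator $\bQ$ is the irreducible chain of \cite{KK}. Up to scaling and the reflection $p\mapsto-p$, the directions are those proposed for rankings in \cite[Section~3.2.4]{BGZ}.

The matrix bound in Assumption~\ref{ass:units} follows from $\sum_i(\xi_{x(i)}-\xi_{x(i+1)})^2\le4|\xi|^2$. To check that $\lambda\le1$, take incomparable items $a,b$ such that the event $H$ that $a$ precedes $b$ has probability at most $1/2$. At most one transition leaves $H$ from each state. Hence $\sE(\mathbf 1_H)\le\pi(H)/2\le\var(\mathbf 1_H)$.

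\subsection{Local averages on the order polytope}

The latent variable is now a uniform point $u$ of the order polytope
\[
O=\{u\in[0,1]^n:u_a\le u_b\text{ whenever }a\prec b\}.
\]
This convex set is tiled by the simplices $\Delta_x=\{0\le u_{x(1)}\le\dots\le u_{x(n)}\le1\}$, $x\in\sX$, each of volume $1/n!$ \cite{Sta}. Write $u_{(1)}\le\dots\le u_{(n)}$ for the sorted coordinates. Put $u_{(0)}=0$, $u_{(n+1)}=1$, and $s_i=u_{(i+1)}-u_{(i)}$ for $0\le i\le n$.

Let $\E_x$ be the average over $\Delta_x$ and $\|g\|_x^2=\E_x|g|^2$. Let $\E_{x,i}$ be the average over the facet $\{s_i=0\}$ of $\Delta_x$. For $i\in I(x)$, this facet is shared with $\Delta_{x^i}$, so $\E_{x,i}=\E_{x^i,i}$. All other facets lie in $\partial O$. In this section, $\partial_a$ is the partial derivative in $u_a$. Integrating in the single coordinate $u_{x(i)}$ gives
\begin{equation}\label{eq:ftc}
\E_x[\partial_{x(i)}g]=n\big(\E_{x,i}\,g-\E_{x,i-1}\,g\big),\qquad1\le i\le n .
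\end{equation}

We need a weighted average over $\Delta_x$ that is close to the averages over the facets near position $j$. For $j\in[n]$, put $k=\min\{j,n-1\}$ and
\[
\ell_j=s_{k-1}+s_k+s_{k+1}=u_{(k+2)}-u_{(k-1)},\qquad\omega_j=\frac2{n\ell_j}.
\]
Under $\E_x$, the spacings $(s_0,\dots,s_n)$ are Dirichlet$(1,\dots,1)$. The Dirichlet moment formula gives
\begin{equation}\label{eq:moments}
\|\omega_j\|_x^2=\frac{2(n-1)}n\le2,\qquad\|s_l\|_x\le\frac2n,\qquad\|s_l\,\omega_j\|_x=\frac2n\quad\text{if }|l-k|\ge2 .
\end{equation}

\begin{lm}\label{lm:local}
Let $g\in H^1(O)$, $x\in\sX$, $i\in I(x)$, $y=x^i$ and $j\in[n]$.
\begin{enumerate}
\item[(a)] If $|i-j|\le2$, then $n\,\big|\E_x[\omega_jg]-\E_{x,i}\,g\big|\le5\|\nabla g\|_x$.
\item[(b)] If $\omega=1$, or if $\omega=\omega_j$ with $|i-j|\ge3$, then
\[
n\,\big|\E_x[\omega g]-\E_y[\omega g]\big|\le2\big(\|\partial_{x(i)}g\|_x+\|\partial_{y(i)}g\|_y\big).
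\]
\end{enumerate}
\end{lm}

\begin{proof}
By density, the trace theorem and \eqref{eq:moments}, we may assume that $g$ is smooth.

(a) Put $Y_1=s_{k-1}/\ell_j$ and $Y_2=(s_{k-1}+s_k)/\ell_j$, which take values in $[0,1]$. Apply \eqref{eq:ftc} to $Y_1g$ at position $k$ and to $Y_2g$ at position $k+1$. The length $\ell_j$ depends on neither $u_{x(k)}$ nor $u_{x(k+1)}$. Moreover, $Y_1=0$ on facet $k-1$, $Y_1=Y_2$ on facet $k$, and $Y_2=1$ on facet $k+1$. Adding the two identities gives
\[
n\,\E_x[\omega_jg]+\E_x\big[Y_1\partial_{x(k)}g+Y_2\partial_{x(k+1)}g\big]=n\,\E_{x,k+1}\,g .
\]
Since $|k+1-i|\le3$, at most three more uses of \eqref{eq:ftc} replace $\E_{x,k+1}$ by $\E_{x,i}$. Each of the at most five error terms is bounded by $\|\nabla g\|_x$.

(b) On $\Delta_x$, the weight $\omega$ does not depend on $u_{x(i)}$. Applying \eqref{eq:ftc} to $s_{i-1}\omega g$ at position $i$ gives
\[
\E_x[\omega g]+\E_x[s_{i-1}\,\omega\,\partial_{x(i)}g]=n\,\E_{x,i}[s_{i-1}\,\omega g].
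\]
The right-hand side is the same for $x$ and $y$, because the facet is shared and $s_{i-1}\omega$ is a function of the sorted coordinates. Subtract the two identities and use Cauchy--Schwarz. The bound $\|s_{i-1}\omega\|_x\le2/n$ follows from \eqref{eq:moments}, since $|i-j|\ge3$ implies $|i-1-k|\ge2$.
\end{proof}

\subsection{Square-root speed-up for every partial order}

\begin{theo}\label{thm:posets}
For every non-total partial order on $[n]$, the dynamics defined by \eqref{eq:kk} satisfy Assumption~\ref{ass:div} with a universal constant $K$. Consequently,
\[
\frac13\sqrt{\trel(\bQ)}\le\inf_{\gamma\ge0}\trel(\hL_\gamma)\le\trel(\hL_{\sqrt\lambda})\le C\sqrt{\trel(\bQ)} .
\]
\end{theo}

\begin{proof}
As before, only the first claim needs proof. We use the following regularity result. On a bounded convex domain, the Neumann problem $-\Delta\Psi=f$, with $f\in L^2$ of mean zero, has a unique solution of mean zero. This solution belongs to $H^2$ and satisfies $\int\|\nabla^2\Psi\|_{\mathrm{HS}}^2\le\int f^2$. See \cite[Theorems~3.1.1.1 and~3.2.1.3]{Gri}. On a smooth convex domain the inequality comes from the sign of the boundary term in Bochner's identity, and the general case follows by approximation.

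\emph{Step 1: construction of $B$.} Regard a mean-zero function $f$ on $\sX$ as a function on $O$ that is constant on each simplex. Let $\Psi$ solve the Neumann problem and put $w=\nabla\Psi$. The normal component of $w$ vanishes on $\partial O$, and
\begin{equation}\label{eq:neumann}
\sum_x\pi_x\sum_a\|\nabla w_a\|_x^2\le\|f\|^2 .
\end{equation}
Define
\[
v_{x(j)}(x)=n\,\E_x[\omega_j\,w_{x(j)}],\qquad Bf=2\sqrt2\,v .
\]
In the sums below we repeatedly use that $(x,i)\mapsto(x^i,i)$ is an involution and that $\pi$ is uniform.

\emph{Step 2: condition \eqref{D1}.} Let $\Psi^\flat(x)=\E_x\Psi$, and let $\|w\|_O^2=\sum_x\pi_x\|w\|_x^2$. Lemma~\ref{lm:local}(b) with $\omega=1$ gives $\sE(\Psi^\flat)\le4n^{-2}\|w\|_O^2$. Hence
\[
\|w\|_O^2=\langle f,\Psi^\flat\rangle\le\frac2n\|f\|_{-1}\|w\|_O .
\]
By \eqref{eq:moments}, $\|v\|^2\le2n^2\|w\|_O^2\le8\|f\|_{-1}^2$.

\emph{Step 3: condition \eqref{D2}.} Let $i\in I(x)$, $y=x^i$ and $a=x(j)$. If $|i-j|\ge3$, then $a=y(j)$, and Lemma~\ref{lm:local}(b) gives
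\[
|v_a(y)-v_a(x)|\le2\big(\|\partial_{x(i)}w_a\|_x+\|\partial_{y(i)}w_a\|_y\big).
\]
If $|i-j|\le2$, the position of $a$ in $y$ is also within $2$ of $i$. Lemma~\ref{lm:local}(a) then compares both $v_a(x)$ and $v_a(y)$ with $n\,\E_{x,i}\,w_a$, and gives
\[
|v_a(y)-v_a(x)|\le5\big(\|\nabla w_a\|_x+\|\nabla w_a\|_y\big).
\]
Square these bounds and sum over $i$, $a$ and $x$. In the first case, different values of $i$ involve different partial derivatives of $w_a$. The second case occurs for at most five values of $i$ for each pair $(x,a)$. By \eqref{eq:neumann}, we obtain $\sE(v)\le C\|f\|^2$.

\emph{Step 4: condition \eqref{D3}.} For $i\in I(x)$, define the flux
\[
q_i(x)=n\,\E_{x,i}[w_{x(i)}-w_{x(i+1)}]=-q_i(x^i).
\]
Average $f=-\operatorname{div}w$ over $\Delta_x$ and use \eqref{eq:ftc}. The facets in $\partial O$ contribute nothing, so $f(x)=-\sum_{i\in I(x)}q_i(x)$. Summing by parts,
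\[
\langle f,\phi\rangle=\frac12\sum_x\pi_x\sum_{i\in I(x)}q_i(x)\big(\phi(x^i)-\phi(x)\big).
\]
By \eqref{eq:kk}, $\langle Bf,D\phi\rangle$ is the same expression with $v_{x(i)}(x)-v_{x(i+1)}(x)$ in place of $q_i(x)$. Lemma~\ref{lm:local}(a) gives
\[
\big|q_i(x)-v_{x(i)}(x)+v_{x(i+1)}(x)\big|\le5\big(\|\nabla w_{x(i)}\|_x+\|\nabla w_{x(i+1)}\|_x\big).
\]
Cauchy--Schwarz and \eqref{eq:neumann} now yield $|\langle f,\phi\rangle-\langle Bf,D\phi\rangle|\le C\|f\|\,\sE(\phi)^{1/2}$.
\end{proof}

\begin{rmk}
Wilson \cite{Wil} showed that $\trel(\bQ)=\sO(n^2)$ for every partial order, and this order is attained on the symmetric group. The choice $\gamma=1/n$ in \eqref{eq:decay} therefore gives relaxation time $\sO(n)$ for every partial order. This corresponds to $\sO(n^2)$ adjacent transpositions, where the reversible chain can need order $n^3$.
\end{rmk}

\section{Conclusion}

\subsection{Summary}

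Discrete Hamiltonian dynamics achieve the full square-root speed-up whenever a divergence equation on the state space has a slowly varying approximate solution. A log-concave latent variable provides such a solution for the hypercube targets \eqref{eq:target} and for all order-constrained uniform rankings. For these targets, the optimal relaxation time is determined up to a universal constant, and the comparison with the reversible chain takes the same form as in the continuous log-concave case.

\subsection{Future research directions}

\begin{itemize}
\item Our bounds are in $L^2$. From a worst-case initial state, they give a mixing time only at the price of a factor $\log(1/\min_x\pi_x)$, which can cancel the gain. Corollary~\ref{crl:ising}(c) avoids this when $\tr J$ is small. An entropy version of Theorem~\ref{thm:criterion}, in the spirit of \cite{Lu}, remains open.

\item We have not verified Assumption~\ref{ass:div} for the mixture posterior, or for the Plackett--Luce model with unequal weights, that are simulated in \cite{BGZ}. Both have continuous latent variables, so they are natural next cases.

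\item The results concern the exact process, which uses the rates of all moves from the current state. We do not know whether an exact scheme with a bounded number of target evaluations per step satisfies \eqref{eq:main} for the targets \eqref{eq:target}.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BGZ} R. Barboni, S. Grazzi and G. Zanella. Hamiltonian dynamics for sampling on discrete spaces. arXiv:2608.17961, 2026.

\bibitem{BB} R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276, 2019.

\bibitem{BR} J. Bierkens and G. Roberts. A piecewise deterministic scaling limit of lifted Metropolis--Hastings in the Curie--Weiss model. \emph{Ann. Appl. Probab.} 27, 2017.

\bibitem{Bob} S. G. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.} 27, 1999.

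\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.

\bibitem{CLW} Y. Cao, J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.} 247, 2023.

\bibitem{CLP} F. Chen, L. Lov\'asz and I. Pak. Lifting Markov chains to speed up mixing. \emph{Proc. STOC}, 1999.

\bibitem{CCYZ} X. Chen, Z. Chen, Y. Yin and X. Zhang. Rapid mixing at the uniqueness threshold. \emph{Proc. STOC}, 2025.

\bibitem{DHN} P. Diaconis, S. Holmes and R. M. Neal. Analysis of a nonreversible Markov chain sampler. \emph{Ann. Appl. Probab.} 10, 2000.

\bibitem{DHHM} H. Dietert, F. H\'erau, H. Hutridurga and C. Mouhot. Quantitative geometric control in linear kinetic theory. Preprint, 2022.

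\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres. The mixing time evolution of Glauber dynamics for the mean-field Ising model. \emph{Comm. Math. Phys.} 289, 2009.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367, 2015.

\bibitem{Dub} B. Dubail. Flow Poincar\'e inequalities for non-reversible Markov chains and application to persistent Metropolis chains. arXiv:2612.14512, 2026.

\bibitem{EL1} A. Eberle and F. L\"orler. Non-reversible lifts of reversible diffusion processes and relaxation times. \emph{Probab. Theory Related Fields} 194, 2026.

\bibitem{EL2} A. Eberle and F. L\"orler. Relaxation times of non-reversible Markov processes. arXiv:2607.10801, 2026.

\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182, 2022.

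\bibitem{FLL} Z. Fan, B. Li and J. Lu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method. Preprint, 2026.

\bibitem{Gri} P. Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{HL} M. V. Hildebrand and C. J. Lange. An analysis of the Diaconis--Holmes--Neal Markov chain sampler under generalized unimodal underlying probabilities. arXiv:2604.27205, 2026.

\bibitem{KK} A. Karzanov and L. Khachiyan. On the conductance of order Markov chains. \emph{Order} 8, 1991.

\bibitem{Lu} J. Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. Preprint, 2026.

\bibitem{LW} J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms. \emph{Ann. Appl. Probab.} 32, 2022.

\bibitem{Sta} R. P. Stanley. Two poset polytopes. \emph{Discrete Comput. Geom.} 1, 1986.

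\bibitem{Wan} H. Wang. Optimal mixing of random-to-random shuffling on linear extensions. arXiv:2611.19829, 2026.

\bibitem{Wil} D. B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.} 14, 2004.

\end{thebibliography}

\end{document}
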